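\documentclass[a4paper]{amsart}
\usepackage{a4wide,amssymb,enumerate}

\newcommand{\Rd}{{\mathbf R^d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}{\mathrm D}
\renewcommand{\d}{\mathrm d}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pp}{\mathcal P}
\newcommand{\rel}{\mathcal H}
\newcommand{\velo}{\mathbf v}
\newcommand{\sg}{\mathsf S}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Fourth Order Gradient Flows by Mollification]
{Nonlinear Fourth Order Gradient Flows \\ via Mollified Information Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An elementary proof is given of the theorem of Matthes, McCann and Savar\'e on global non-negative solutions to a family of fourth order equations on $\Rd$, which joins the quantum drift diffusion equation to the thin film equation. All dimensions, exponents and initial data of the original theorem are covered. Mollification with one explicit heavy-tailed kernel turns the problem into a globally Lipschitz ordinary differential equation that retains the exact entropy dissipation. Neither optimal transport nor parabolic theory is needed. In a separate section, a shorter proof is given of the companion theorem on the exponential equilibration of minimizing movements.
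\end{abstract}
\maketitle

\section{Introduction and Main Results}

Let $d\geq1$, $1/2\leq\alpha\leq1$ and $\lambda\geq0$. We study the initial value problem
\begin{equation}\label{eq.main}
 \partial_t u=-\dv\big(u\,\df[u^{\alpha-1}\Delta u^\alpha]\big)+\lambda\dv(xu),
 \qquad u(0)=u_0\geq0
\end{equation}
on $\Rd$. Formally, this is the $L^2$-Wasserstein gradient flow of the \emph{information}
\[
 F(u)=E(u)+\frac\lambda2M(u),\qquad
 E(u)=\frac1{2\alpha}\int|\df u^\alpha|^2,\qquad M(u)=\int|x|^2u .
\]
Integrals without further indication are over $\Rd$, and $E(u)=+\infty$ unless $\df u^\alpha\in L^2$.

\subsection*{Earlier work}
The family \eqref{eq.main} appears in the work of Denzler and McCann \cite{DM}. For $\alpha=1$ it is a thin film equation, whose theory goes back to Bernis and Friedman \cite{BF}. For $\alpha=1/2$ it is the Derrida-Lebowitz-Speer-Spohn equation, solved in several dimensions by Gianazza, Savar\'e and Toscani \cite{GST} and by J\"ungel and Matthes \cite{JM}. Matthes, McCann and Savar\'e \cite{MMS} proved existence and equilibration for the whole family. They used the scheme of Jordan, Kinderlehrer and Otto \cite{JKO} together with the theory of metric gradient flows \cite{AGS}.

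Loibl, Matthes and Zinsl \cite{LMZ} extended that method to more general energies on bounded convex domains. Other constructions are due to Georgiadis and Spirito \cite{GS} for $d=1$, to Matthes and Pazukhina \cite{MP} for $\alpha=1$ on the circle, and to Matthes, Savar\'e and Schlichting \cite{MSS} for $\alpha=1/2$ on bounded convex domains. We know of no earlier proof of the full existence theorem that avoids optimal transport.

\subsection*{Main results}
With $\sigma=u^\alpha$, the weak form of \eqref{eq.main} is expressed through
\begin{equation}\label{eq.N}
 N(u;\zeta)=\int\Delta\sigma\,\big(\sigma\Delta\zeta+\alpha^{-1}\df\sigma\cdot\df\zeta\big)
 +\lambda\int u\,x\cdot\df\zeta .
\end{equation}
Our principal aim is a new proof of \cite[Theorem 1.1]{MMS}.

\begin{theorem}\label{thm.existence}
Let $0\leq u_0\in L^1(\Rd)$ satisfy $M(u_0)<\infty$ and $H(u_0):=\int u_0\log u_0<\infty$. There is a non-negative $u\in C^0([0,\infty);L^1(\Rd))$ with $u(0)=u_0$ and $u^\alpha\in L^2_{\rm loc}([0,\infty);W^{2,2}(\Rd))$ such that
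\begin{equation}\label{eq.weak}
 \int_0^\infty\!\!\int u\,\partial_t\zeta\,\d x\,\d t=\int_0^\infty N(u;\zeta)\,\d t
 \qquad\text{for all }\zeta\in C^\infty_c((0,\infty)\times\Rd).
\end{equation}
\end{theorem}

The companion result \cite[Theorem 1.2]{MMS} concerns the \emph{minimizing movement scheme}. Given a partition $0=t_0<t_1<\cdots$ of $[0,\infty)$ with steps $\tau_k=t_k-t_{k-1}$, put $U_0=u_0$ and choose
\begin{equation}\label{eq.scheme}
 U_k\in\operatorname*{argmin}_u\Big\{\frac1{2\tau_k}W_2^2(u,U_{k-1})+F(u)\Big\},
\end{equation}
where $W_2$ is the $L^2$-Wasserstein distance. The \emph{discrete solution} equals $U_k$ on $(t_{k-1},t_k]$. Set
\[
 m=\alpha+\tfrac12,\qquad\delta=(2\alpha-1)d+2,\qquad
 \Theta=\frac{\sqrt{2\alpha}}{2\alpha+1},\qquad\Lambda=\sqrt{\lambda/\delta}.
\]
For $\lambda>0$, the entropy $\rel(u)=\int\phi(u)+\frac\Lambda2M(u)$ and the stationary profile $b$ are defined by
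\begin{align*}
 \phi(z)&=\frac{\Theta z^m}{m-1},&
 b(x)&=\Big(a-\frac{m-1}{\sqrt{2\alpha}}\Lambda|x|^2\Big)_+^{1/(m-1)}&&\text{if }\alpha>1/2,\\
 \phi(z)&=\Theta z\log z,& b(x)&=a\,e^{-\Lambda|x|^2}&&\text{if }\alpha=1/2,
\end{align*}
with $a$ determined by $\int b=\int u_0$. We write $\hat\rel=\rel-\rel(b)$ and $\hat F=F-F(b)$.

\begin{theorem}\label{thm.decay}
Let $u_0$ be as above. Every sequence of discrete solutions with $\sup_k\tau_k\to0$ has a subsequence that converges in $L^1(\Rd)$ at each time, and every such limit $u$ has the properties in Theorem \ref{thm.existence}. If $\lambda>0$, then for all $t\geq0$
\begin{gather}
 \label{eq.decay}
 \hat\rel(u(t))\leq e^{-2\lambda t}\hat\rel(u_0),\qquad
 \hat F(u(t))\leq e^{-2\lambda t}\hat F(u_0),\\
 \label{eq.l1}
 \|u(t)-b\|_{L^1}\leq C\,\hat\rel(u_0)^{1/2}e^{-\lambda t},
\end{gather}
where $C$ depends only on $\alpha$, $\lambda$, $d$ and the mass.
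\end{theorem}

\subsection*{The mollified flow}
To prove Theorem \ref{thm.existence} we solve
\begin{equation}\label{eq.moll}
 \partial_t\mu+\dv(\mu\velo)=0,\qquad
 \velo=\df\rho_\eps*\big(w^{\alpha-1}\Delta w^\alpha\big)-\lambda x,\qquad w=\rho_\eps*\mu,
\end{equation}
with $\mu(0)=u_0$, $\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$, and $\rho$ proportional to $(1+|x|^2)^{-(d+3)/2}$. The proof rests on three observations.
\begin{enumerate}[\bf 1.]
\item Each derivative of $\rho$ is bounded by a multiple of $\rho$, and $w$ inherits this property. The negative powers of $w$ are therefore harmless, and Picard iteration solves \eqref{eq.moll} for all times.
\item Convolution commutes with $\Delta$. Hence $H(\mu)$ is dissipated at exactly the rate that the formal calculation for \eqref{eq.main} gives at the smooth positive function $w$.
\item For this kernel, $-x\rho$ is the convolution of $\df\rho$ with a probability density. The error in the equation is thus controlled by $w$ alone, and no regularity of $\mu$ is required.
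\end{enumerate}
These replace the time discretization, the Wasserstein theory of the heat flow, the flow interchange estimate and the regularization at the vacuum used in \cite{MMS}. Data of infinite information need no separate treatment.

Mollified energies are well known for second order diffusion; see Lions and Mas-Gallic \cite{LM} and Carrillo, Craig and Patacchini \cite{CCP}. In that setting, the second observation underlies the work of Burger and Esposito \cite{BE} and of Carrillo, Esposito and Wu \cite{CEW}. Carrillo, Esposito, Skrzeczkowski and Wu \cite{CESW} prove commutator estimates for globally supported kernels, and use one of Barenblatt type for fast diffusion. The closest fourth order result is the particle approximation of Elbar and Fern\'andez-Jim\'enez \cite{EF}, which involves an additional regularizing term. A mollified quantum potential has also been used in quantum hydrodynamics, see Foskett \cite{Fo}.

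Theorem \ref{thm.decay} is a statement about \eqref{eq.scheme}, so its proof does use optimal transport. There we keep the idea of \cite{MMS} of comparing a minimizer with its image under a second order flow. De Giorgi's variational interpolation, which gives the sharp rate for $F$ in \cite{MMS}, is replaced by one explicit competitor. We do not claim that \eqref{eq.scheme} and \eqref{eq.moll} select the same solution.

\subsection*{Plan of the paper}
Section \ref{sct.prelim} provides a dissipation inequality and a compactness lemma. Theorem \ref{thm.existence} is proved in Section \ref{sct.existence}. Section \ref{sct.decay} is needed only for Theorem \ref{thm.decay}.

\section{Preliminaries}\label{sct.prelim}

The substitution $u\mapsto A\,u(t,Qx)$ with $A^{2\alpha-1}Q^4=1$ preserves \eqref{eq.weak}. It multiplies the mass by $A^{1+(2\alpha-1)d/4}$, and it multiplies $W_2^2$, $F$ and $\hat\rel$ by the common factor $AQ^{-d-2}$. Leaving aside $u_0=0$, we may thus work in the set $\pp$ of probability densities with $M<\infty$. The norms of $L^q(\Rd)$ and $W^{k,2}(\Rd)$ are written $\|\cdot\|_q$ and $\|\cdot\|_{k,2}$. Constants $c,C>0$ depend only on $d,\alpha,\lambda$ and on their subscripts.

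\subsection{Standard inequalities}
Up to an additive constant, $G:=H+M$ is the relative entropy with respect to a Gaussian. It is therefore lower semicontinuous under weak convergence of probability measures. The inequalities of Jensen and Pinsker give, for $u,v\in\pp$ of finite entropy,
\begin{equation}\label{eq.G}
 G(u)\geq\tfrac12M(u)-C,\qquad
 \tfrac18\|u-v\|_1^2\leq\tfrac12G(u)+\tfrac12G(v)-G\big(\tfrac{u+v}2\big).
\end{equation}
Since $1\leq1/\alpha\leq2$, the space $L^{1/\alpha}$ embeds into $W^{-d,2}$. Interpolation with $W^{2,2}$ yields
\begin{equation}\label{eq.GN}
 \|f\|_{1,2}\leq C\|f\|_{2,2}^\theta\|f\|_{1/\alpha}^{1-\theta},\qquad\theta=\frac{d+1}{d+2}<1 .
\end{equation}
If $u\in\pp$ and $\sigma=u^\alpha$, then $\|\sigma\|_{1/\alpha}=1$. So, for $\zeta\in C_c^\infty(\Rd)$,
\begin{equation}\label{eq.sub}
 \|\sigma\|_{1,2}\leq C\|\sigma\|_{2,2}^\theta,\qquad
 |N(u;\zeta)|\leq C_\zeta\big(1+\|\sigma\|_{2,2}^{1+\theta}\big).
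\end{equation}
The same embedding controls the low frequencies of $\sigma$, whence $\|\sigma\|_{1,2}^2\leq C(1+E(u))$. By Rellich's theorem and tightness, the sublevels of $E+M$ in $\pp$ are compact in $L^1$. The functionals $E$, $M$ and $u\mapsto\|u^\alpha\|_{2,2}$ are lower semicontinuous in $L^1$.

\subsection{Entropy dissipation for tame densities}
Call $w\in\pp$ \emph{tame} if it is smooth and positive, with $|\df^jw|\leq K_jw$ for all $j$ and some constants $K_j$. Then $w$ is bounded, every derivative of $\sigma=w^\alpha$ is $O(\sigma)$, and $\sigma^2=O(w)$. This justifies the integrations by parts below. In terms of the bounded function
\begin{equation}\label{eq.p}
 p=w^{\alpha-1}\Delta w^\alpha
 =\alpha w^{2\alpha-1}\Big(\frac{\Delta w}w+(\alpha-1)\frac{|\df w|^2}{w^2}\Big)
\end{equation}
we have
\begin{equation}\label{eq.tame}
 N(w;\zeta)=\int p\,\dv(w\df\zeta)+\lambda\int w\,x\cdot\df\zeta,\qquad
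 \frac{\d}{\d t}E(w)=-\int p\,\partial_tw .
\end{equation}
The first formula holds for smooth $\zeta$ with bounded Hessian. The second holds along curves for which the $K_j$ and $\|\partial_tw\|_{W^{1,1}}$ are locally bounded in time, since then $\partial_t|\df\sigma|^2=O(|\partial_tw|+|\df\partial_tw|)$.

The next lemma is a version of the estimate in \cite[Section 4.2]{MMS}. We obtain it by taking a convex combination of the trivial case $\alpha=1$ and the case $\alpha=1/2$, for which the calculation comes from \cite{GST,JM}. The bound on $B$ goes back to Lions and Villani \cite{LV}.

\begin{lemma}\label{lem.diss}
Let $w$ be tame, $\sigma=w^\alpha$ and $B=\df\sigma\otimes\df\sigma/\sigma$. Then $\|B\|_2\leq3\|\Delta\sigma\|_2$, and
\[
 N\big(w;\log w+|x|^2\big)\geq c\|\sigma\|_{2,2}^2-C .
\]
\end{lemma}

\begin{proof}
Note that $|B|=\operatorname{tr}B=|\df\sigma|^2/\sigma$ and $\|\df^2\sigma\|_2=\|\Delta\sigma\|_2$. The identity
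\[
 0=\int\dv\big(|B|\df\sigma\big)=\int\big(|B|\Delta\sigma+2\,\df^2\sigma:B-|B|^2\big)
\]
gives the first claim by Cauchy-Schwarz. It also shows that
\[
 J:=\int\Delta\sigma\,(\Delta\sigma+|B|)=\int|\df^2\sigma-B|^2\geq\frac1d\int(\Delta\sigma-|B|)^2 .
\]
Multiplying by $d$ and adding $2J$ cancels the mixed term, so $(d+2)J\geq3\|\Delta\sigma\|_2^2$. With $\beta=1/\alpha-1\in[0,1]$, definition \eqref{eq.N} now gives
\begin{align*}
 N(w;\log w)&=\frac1\alpha\Big((1-\beta)\|\Delta\sigma\|_2^2+\beta J\Big)-\lambda d
 \geq\frac3{d+2}\|\Delta\sigma\|_2^2-\lambda d,\\
 N(w;|x|^2)&=-\frac\delta\alpha\|\df\sigma\|_2^2+2\lambda M(w),
\end{align*}
where we used $2\int\Delta\sigma\,x\cdot\df\sigma=(d-2)\|\df\sigma\|_2^2$. The sum is at least $c\|\sigma\|_{2,2}^2-C\|\sigma\|_{1,2}^2-\lambda d$. Conclude by \eqref{eq.sub} and Young's inequality.
\end{proof}

\subsection{Compactness of approximate solutions}

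\begin{lemma}\label{lem.limit}
Let $u_n:(0,\infty)\to\pp$ be measurable, and $\sigma_n=u_n^\alpha$. Assume that, for all $t>0$ and $\zeta\in C_c^\infty(\Rd)$,
\begin{enumerate}[\upshape(A)]
\item $G(u_n(t))+c\int_0^t\|\sigma_n\|_{2,2}^2\,\d s\leq G(u_0)+Ct+o(1)$ as $n\to\infty$, uniformly in $t$;
\item $F(u_n(\cdot))$ is non-increasing;
\item $\int\zeta\,(u_n(t)-u_0)+\int_0^tN(u_n;\zeta)\,\d s\to0$ as $n\to\infty$.
\end{enumerate}
Then a subsequence converges in $L^1$, at each $t>0$, to a solution as in Theorem \ref{thm.existence}.
\end{lemma}

\begin{proof}
\underline{Step 1: Convergence at each time.}
By (A) and \eqref{eq.G}, for every $T$,
\begin{equation}\label{eq.bounds}
 \sup_{t\leq T}M(u_n(t))\quad\text{and}\quad\int_0^T\|\sigma_n\|_{2,2}^2\,\d t
 \quad\text{are bounded in }n.
\end{equation}
By (B), $tF(u_n(t))\leq\int_0^TF(u_n)\,\d s$ is bounded as well for $t\leq T$. Hence all $u_n(t)$ with $1/T\leq t\leq T$ lie in one compact set $\mathcal K_T\subset L^1$.

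By \eqref{eq.sub}, $N(u_n;\zeta)$ is bounded in the reflexive space $L^{2/(1+\theta)}(0,T)$. Choose a subsequence along which it converges weakly, for all integers $T$ and all $\zeta$ in a countable, uniformly dense subset of $C_c^\infty$. For these $\zeta$, (C) shows that $\int\zeta u_n(t)$ converges for every $t>0$. By compactness, $u_n(t)$ has a limit $u(t)\in\pp$ in $L^1$.

\underline{Step 2: The equation.}
Let $\sigma=u^\alpha$. Since $\|\sigma_n-\sigma\|_{1/\alpha}\leq\|u_n-u\|_1^\alpha$, the bound \eqref{eq.bounds} implies $\sigma_n\rightharpoonup\sigma$ in $L^2(0,T;W^{2,2})$. By \eqref{eq.GN} and dominated convergence,
\[
 \int_0^T\|\sigma_n-\sigma\|_{1,2}^2\,\d t\leq
 C\Big(\int_0^T\|\sigma_n-\sigma\|_{2,2}^2\,\d t\Big)^\theta
 \Big(\int_0^T\|u_n-u\|_1^{2\alpha}\,\d t\Big)^{1-\theta}\to0 .
\]
So we can pass to the limit in (C):
\begin{equation}\label{eq.integrated}
 \int\zeta\,(u(t)-u_0)=-\int_0^tN(u;\zeta)\,\d s .
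\end{equation}
This gives \eqref{eq.weak} for test functions $\psi(t)\zeta(x)$, and by density for all test functions.

\underline{Step 3: Continuity.}
By \eqref{eq.integrated}, $u$ is weakly continuous on $[0,\infty)$ once we set $u(0)=u_0$. Compactness of $\mathcal K_T$ gives continuity in $L^1$ for $t>0$. Finally, (A) implies $G(u(t))\leq G(u_0)+Ct$, so \eqref{eq.G} and lower semicontinuity yield
\[
 \limsup_{t\downarrow0}\tfrac18\|u(t)-u_0\|_1^2
 \leq G(u_0)-\liminf_{t\downarrow0}G\big(\tfrac{u(t)+u_0}2\big)\leq0 .\qedhere
\]
\end{proof}

\section{Existence of Solutions}\label{sct.existence}

\subsection{The kernel}
Let $P_s(x)=c_d\,s\,(s^2+|x|^2)^{-(d+1)/2}$ be the Poisson kernel, whose Fourier transform is $e^{-s|\xi|}$. Define
\[
 \rho=P_1-\partial_sP_s\big|_{s=1}=(d+1)c_d\,(1+|x|^2)^{-(d+3)/2},\qquad
 \eta=\int_0^\infty e^{-s}P_s\,\d s .
\]
These are probability densities, with transforms $(1+|\xi|)e^{-|\xi|}$ and $(1+|\xi|)^{-1}$. Thus $\eta*\rho=P_1$. By inspection, $\rho$ belongs to $\pp$, is even and tame, and satisfies
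\begin{equation}\label{eq.kernel}
 |x|\,|\df\rho|\leq(d+3)\rho,\qquad x\rho=-\df P_1=-\eta*\df\rho .
\end{equation}
For $0<\eps\leq1$, write $\bar f=\rho_\eps*f$. If $\mu\in\pp$, then $w=\bar\mu$ is tame, with
\begin{equation}\label{eq.w}
 w\leq C\eps^{-d},\qquad|\df^jw|\leq C_j\eps^{-j}w,\qquad M(w)=M(\mu)+\eps^2M(\rho).
\end{equation}
The following commutator is of the type studied by DiPerna and Lions \cite{DL}. The point of \eqref{eq.kernel} is that it can be estimated in terms of $w$.

\begin{lemma}\label{lem.comm}
Let $\mu\in\pp$ and $w=\bar\mu$. Let $\zeta$ be smooth, with $\df^2\zeta$ and $\df^3\zeta$ bounded. Then $r_\zeta:=\dv\big(\overline{\mu\df\zeta}-w\df\zeta\big)$ satisfies
\[
 |r_\zeta|\leq C_\zeta\,w,\qquad
 \|r_\zeta\|_1\leq C_\zeta\big(\eps+\eps^2\|\df^2w\|_1\big).
\]
\end{lemma}

\begin{proof}
We have
\[
 r_\zeta(x)=\int\df\rho(z)\cdot\frac{\df\zeta(x-\eps z)-\df\zeta(x)}\eps\,\mu(x-\eps z)\,\d z
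 -w(x)\Delta\zeta(x),
\]
so the first bound follows from $|z||\df\rho|\leq C\rho$. Replacing the difference quotient by $-\df^2\zeta(x)z$ costs at most $C_\zeta\,\eps\int|z|^2|\df\rho|$ in $L^1$. By \eqref{eq.kernel}, what remains is
\[
 -\sum_{i,j}\partial_{ij}\zeta(x)\int\partial_i(z_j\rho)(z)\,\mu(x-\eps z)\,\d z
 =\eps^2\sum_{i,j}\partial_{ij}\zeta(x)\,(\eta_\eps*\partial_{ij}w)(x),
\]
where $\eta_\eps=\eps^{-d}\eta(\cdot/\eps)$ has unit mass.
\end{proof}

\subsection{Solution of the mollified equation}
Fix $\eps$. For a continuous map $X:\Rd\to\Rd$ of at most linear growth, let
\[
 w_X(x)=\int\rho_\eps(x-X(y))\,u_0(y)\,\d y,\qquad V_X=\df\rho_\eps*p_X,
\]
where $p_X$ is obtained from $w_X$ by \eqref{eq.p}. By \eqref{eq.w} and $\alpha\geq1/2$, we have $|p_X|\leq C_\eps$. So $V_X$ and each of its derivatives are bounded independently of $X$. For a bounded continuous map $Y$, tameness of $\rho$ gives
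\[
 |\partial_s\df^jw_{X+sY}|\leq C_{\eps,j}\|Y\|_\infty\,w_{X+sY},
 \qquad\text{hence}\qquad|\partial_sp_{X+sY}|\leq C_\eps\|Y\|_\infty
\]
by \eqref{eq.p}. Thus $X\mapsto V_X\circ X$ is bounded and globally Lipschitz for the uniform distance. Picard iteration, started at $e^{-\lambda t}y$, converges uniformly on each $[0,T]\times\Rd$ to a continuous solution of
\[
 X_t(y)=e^{-\lambda t}y+\int_0^te^{-\lambda(t-s)}V_{X_s}(X_s(y))\,\d s .
\]
So $X_t$ is the flow of the field $\velo=V_{X_t}-\lambda x$, whose spatial derivatives are continuous and bounded. In particular, $X_t$ is a diffeomorphism. The push-forward $\mu(t)=(X_t)_\#u_0\in\pp$ solves \eqref{eq.moll}, with $w=\bar\mu$ and $\velo=\df\bar p-\lambda x$.

This flow obeys three identities. First, $H(\mu(t))=H(u_0)-\int u_0\log\det\df X_t$. By Liouville's formula and \eqref{eq.tame},
\begin{equation}\label{eq.dH}
 \frac{\d}{\d t}H(\mu)=-\int\mu\dv\velo=-\int p\,\Delta w+\lambda d=-N(w;\log w).
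\end{equation}
Second, $\partial_tw=-\dv\overline{\mu\velo}$ is bounded in $W^{1,1}$, locally in time. By \eqref{eq.tame} and \eqref{eq.w},
\begin{equation}\label{eq.dF}
 \frac{\d}{\d t}F(w)=\int p\,\dv\overline{\mu\velo}+\lambda\int\mu\,x\cdot\velo=-\int\mu|\velo|^2 .
\end{equation}
Third, for $\zeta$ as in Lemma \ref{lem.comm},
\begin{equation}\label{eq.dzeta}
 \frac{\d}{\d t}\int\zeta\mu=\int\mu\,\velo\cdot\df\zeta
 =-N(w;\zeta)-\int p\,r_\zeta+\lambda\int(w-\mu)\,x\cdot\df\zeta .
\end{equation}

\subsection{Removal of the mollifier}

\begin{proof}[Proof of Theorem \ref{thm.existence}]
We check the hypotheses of Lemma \ref{lem.limit} for the curves $w$ as $\eps\downarrow0$, writing $\sigma=w^\alpha$. Hypothesis (B) is \eqref{eq.dF}.

\underline{Hypothesis (A).}
Add \eqref{eq.dH} to \eqref{eq.dzeta} with $\zeta=|x|^2$. The last term in \eqref{eq.dzeta} equals $2\lambda\eps^2M(\rho)$. Lemma \ref{lem.comm} and \eqref{eq.sub} give $\int|p\,r_\zeta|\leq C\int\sigma|\Delta\sigma|\leq C\|\sigma\|_{2,2}^{1+\theta}$. By Lemma \ref{lem.diss} and Young's inequality,
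\[
 \frac{\d}{\d t}G(\mu)\leq-c\|\sigma\|_{2,2}^2+C .
\]
Jensen's inequality gives $G(w)\leq G(\mu)+\eps^2M(\rho)$. This proves (A), and with it the bounds \eqref{eq.bounds}.

\underline{Hypothesis (C).}
Let $\zeta\in C_c^\infty(\Rd)$ and $\Omega=(0,T)\times\Rd$. The integral of $w-\mu$ against a fixed Lipschitz function is $O(\eps)$. In view of \eqref{eq.dzeta}, it suffices to show that $p\,r_\zeta\to0$ in $L^1(\Omega)$.

We have $\alpha\df^2w=w^{1-\alpha}(\df^2\sigma+\beta B)$ in the notation of Lemma \ref{lem.diss}, and $w^{2-2\alpha}\leq1+w$. Use this for $|x|\leq R$, and $\eps^2|\df^2w|\leq Cw$ for $|x|>R$, to obtain
\[
 \eps^2\|\df^2w\|_1\leq C_R\,\eps^2\|\Delta\sigma\|_2+CR^{-2}M(w).
\]
Since $R$ is arbitrary, \eqref{eq.bounds} and Lemma \ref{lem.comm} show that $r_\zeta\to0$ in $L^1(\Omega)$.

Now write $p\,r_\zeta=f\Delta\sigma$ with $f=\sigma r_\zeta/w$. From $|r_\zeta|\leq C_\zeta w$ we get
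\[
 |f|^{1/\alpha}\leq C_\zeta|r_\zeta|,\qquad|f|\leq C_\zeta\,\sigma .
\]
By the first inequality, $f\to0$ in $L^{1/\alpha}(\Omega)$. By the second, together with \eqref{eq.sub} and the embedding $W^{1,2}\subset L^{2/\theta}$, $f$ is bounded in $L^{2/\theta}(\Omega)$. As $1/\alpha\leq2<2/\theta$, it follows that $f\to0$ in $L^2(\Omega)$. Since $\Delta\sigma$ is bounded in $L^2(\Omega)$, the proof is complete.
\end{proof}

\section{Convergence to Equilibrium}\label{sct.decay}

\subsection{Second order flows}
We use the following standard facts on the Fokker-Planck and porous medium equations; see \cite[Lemma 2.4.13, Theorems 10.4.13 and 11.2.1, Section 11.2.1]{AGS} and \cite[Theorem 3.5]{MS}. Let $\Phi=G$ with $\kappa=2$, or $\Phi=\rel$ with $\kappa=\Lambda>0$. Let $I$ be the squared Wasserstein slope of $\Phi$. The gradient flow $\sg_h$ of $\Phi$ satisfies, for $u,v\in\pp$ with $\Phi(u)<\infty$ and for $h>0$,
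\begin{gather}
 \label{eq.S1}
 W_2^2(\sg_hu,v)-W_2^2(u,v)\leq2h\big(\Phi(v)-\Phi(\sg_hu)\big),\\
 \label{eq.S2}
 h^{-1}W_2^2(\sg_hu,u)\leq J_h(u):=\int_0^hI(\sg_su)\,\d s=\Phi(u)-\Phi(\sg_hu),\\
 \label{eq.S3}
 2\kappa\,(\Phi-\min\Phi)\leq I,\\
 \label{eq.S4}
 s\mapsto e^{2\kappa s}I(\sg_su)\ \text{is non-increasing and right continuous on }[0,\infty).
\end{gather}
For $\Phi=G$, the flow is the Ornstein-Uhlenbeck semigroup of $\partial_sw=\dv\big(w\df(\log w+|x|^2)\big)$, that is, a dilation followed by a Gaussian convolution. For $\Phi=\rel$, one has $I(u)=\int|\Theta\,\df u^m/u+\Lambda x|^2u$ if $u^m\in W^{1,1}_{\rm loc}$, and $I(u)=+\infty$ otherwise.

\subsection{Estimates for one time step}
Fix $v\in\pp$ and $0<\tau\leq1$. By the compactness and semicontinuity noted in Section \ref{sct.prelim}, the functional $W_2^2(\cdot,v)+2\tau F$ has a minimizer $u\in\pp$. Put $W=W_2(u,v)$ and $\sigma=u^\alpha$. Since $\sigma\in W^{1,2}$, both $G(u)$ and $\rel(u)$ are finite. For either flow, minimality gives
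\begin{equation}\label{eq.compare}
 2\tau\big(F(u)-F(\sg_hu)\big)\leq W_2^2(\sg_hu,v)-W^2 .
\end{equation}
The combination of \eqref{eq.compare} with \eqref{eq.S1} is the flow interchange argument of \cite{MMS}.

\begin{lemma}\label{lem.step}
Let $G(v)<\infty$, $\zeta\in C_c^\infty(\Rd)$ and $\gamma=2/(\delta+2)$. Then
\begin{gather}
 \label{eq.step1} G(u)+c\tau\|\sigma\|_{2,2}^2\leq G(v)+C\tau,\\
 \label{eq.step2} \Big|\int\zeta\,(u-v)+\tau N(u;\zeta)\Big|\leq C_\zeta W^2,\\
 \label{eq.step3} W^2+2\tau F(u)\leq C\tau^\gamma(1+M(v)).
\end{gather}
\end{lemma}

\begin{proof}
Take $\Phi=G$. The densities $w=\sg_s\bar u$ are tame, locally uniformly in $s\geq0$. By \eqref{eq.tame} and Lemma \ref{lem.diss},
\[
 \frac{\d}{\d s}F(w)=-N(w;\log w+|x|^2)\leq-c\|w^\alpha\|_{2,2}^2+C .
\]
Moreover $E(\bar u)\leq E(u)$, because $\alpha^2|\df\bar u|^2=\big|\overline{u^{1-\alpha}\df\sigma}\big|^2\leq\bar u^{\,2-2\alpha}\,\overline{|\df\sigma|^2}$ by the inequalities of Cauchy-Schwarz and Jensen. Integrate in $s$ and let $\eps\downarrow0$. Lower semicontinuity and Fatou's lemma, followed by \eqref{eq.compare} and \eqref{eq.S1}, give
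\[
 c\int_0^h\|(\sg_su)^\alpha\|_{2,2}^2\,\d s-Ch\leq F(u)-F(\sg_hu)\leq\frac h\tau\big(G(v)-G(\sg_hu)\big).
\]
Divide by $h$ and let $h\downarrow0$. Lower semicontinuity yields \eqref{eq.step1}.

For \eqref{eq.step2} we use the variation of \cite{JKO}: let $T_s=\mathrm{id}+s\df\zeta$ and $u_s=(T_s)_\#u$. Since $\sigma\in W^{2,2}$, the curve $u_s^\alpha=\big(\sigma(\det\df T_s)^{-\alpha}\big)\circ T_s^{-1}$ is differentiable in $W^{1,2}$ at $s=0$, with derivative $-\df\sigma\cdot\df\zeta-\alpha\sigma\Delta\zeta$. So $F(u_s)$ has derivative $N(u;\zeta)$ there. If $\pi$ is an optimal coupling of $u$ and $v$, then $\int|T_s(x)-y|^2\,\d\pi+2\tau F(u_s)$ is minimal at $s=0$. Hence
\[
 \int(x-y)\cdot\df\zeta(x)\,\d\pi+\tau N(u;\zeta)=0,
\]
and Taylor's formula gives \eqref{eq.step2}.

For \eqref{eq.step3}, compare $u$ with $\bar v$. We have $W_2^2(\bar v,v)\leq C\eps^2$, and $E(\bar v)\leq C\eps^{-\delta}$ by \eqref{eq.w}. Choose $\eps^{\delta+2}=\tau$.
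\end{proof}

\begin{lemma}\label{lem.contract}
If $\lambda>0$, then
\[
 (1+2\lambda\tau)\hat\rel(u)\leq\hat\rel(v),\qquad
 (1+\lambda\tau)\hat F(u)\leq\tfrac12\big(1+e^{-2\lambda\tau}\big)\hat F(v).
\]
\end{lemma}

\begin{proof}
Take $\Phi=\rel$, and let $g\in\pp$ have $\rel(g)<\infty$. If $E(g)$ is finite, then $\Theta\,\df g^m=(2\alpha)^{-1/2}\sqrt g\,\df g^\alpha$. The same holds if $I(g)$ is finite: differentiate $(g^m+\eps)^{\alpha/m}$ and let $\eps\downarrow0$. Expanding the square in $I$ and integrating by parts, we find $I(g)=E(g)-2d\Lambda\Theta\int g^m+\Lambda^2M(g)$. Since $I(b)=0$ and $\delta\Lambda^2=\lambda$, this is the entropy--information relation of \cite{MMS},
\begin{equation}\label{eq.relation}
 \hat F=I+(\delta-2)\Lambda\hat\rel\leq\tfrac\delta2I .
\end{equation}
The inequality follows from \eqref{eq.S3}, which also shows that $b$ minimizes $\rel$.

Let $F(g)<\infty$. By \eqref{eq.S4}, $I(g)-I(\sg_hg)\geq2\Lambda J_h(g)$. By \eqref{eq.S2}--\eqref{eq.S4}, both $I$ and $\hat\rel$ decay along the flow at least at rate $2\Lambda$. Therefore
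\begin{equation}\label{eq.along}
 F(g)-F(\sg_hg)\geq\delta\Lambda J_h(g),\qquad\hat F(\sg_hg)\leq e^{-2\Lambda h}\hat F(g).
\end{equation}

Take $g=u$. The left side of \eqref{eq.compare} is at least $2\tau\delta\Lambda J_h(u)$. Its right side is bounded by \eqref{eq.S1}. By \eqref{eq.S2} and the triangle inequality, it is also at most $2W\sqrt{hJ_h(u)}+hJ_h(u)$. Dividing by $2h$ and letting $h\downarrow0$, we get
\[
 \tau\delta\Lambda I(u)\leq\rel(v)-\rel(u),\qquad\tau\delta\Lambda I(u)\leq W\sqrt{I(u)} .
\]
The first inequality and \eqref{eq.S3} prove the claim for $\rel$. The second and \eqref{eq.relation} give $W^2\geq2\lambda\tau^2\hat F(u)$.

Finally, assume $F(v)<\infty$, and compare $u$ with $\sg_hv$ for the particular time $h=\delta\Lambda\tau$. By \eqref{eq.S2} and \eqref{eq.along},
\[
 (1+\lambda\tau)\hat F(u)\leq\hat F(u)+\frac{W^2}{2\tau}
 \leq\hat F(\sg_hv)+\frac{\delta\Lambda}2J_h(v)
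 \leq\frac{\hat F(v)+\hat F(\sg_hv)}2 .
\]
Since $\Lambda h=\lambda\tau$, the second part of \eqref{eq.along} finishes the proof.
\end{proof}

\subsection{The limit of small time steps}

\begin{proof}[Proof of Theorem \ref{thm.decay}]
\underline{Step 1: Convergence.}
We apply Lemma \ref{lem.limit} to the discrete solutions, with $\tau_*=\sup_k\tau_k\leq1$. Hypothesis (A) follows by summing \eqref{eq.step1}. With $\ell_k=W_2^2(U_k,U_{k-1})$, minimality gives $\ell_k\leq2\tau_k\big(F(U_{k-1})-F(U_k)\big)$, and hence (B).

By \eqref{eq.sub} and \eqref{eq.bounds}, the integral of $|N|$ over a single time step tends to zero. So (C) follows by summing \eqref{eq.step2}, provided that $\sum_{t_k\leq T}\ell_k\to0$ for each $T$. To see this, group the indices with $t_k\leq T$ into the classes $2^{-j-1}\tau_*<\tau_k\leq2^{-j}\tau_*$, $j\geq0$. Let $i$ be the first index of class $j$. By telescoping, \eqref{eq.step3} and \eqref{eq.bounds}, that class contributes at most
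\[
 \ell_i+4\tau_iF(U_i)\leq C_{T,u_0}(2^{-j}\tau_*)^\gamma .
\]
The whole sum is thus $O(\tau_*^\gamma)$, even if $F(u_0)=\infty$.

\underline{Step 2: Decay.}
By Lemma \ref{lem.contract}, the $k$th step multiplies each of $\hat\rel$ and $\hat F$ by at most $\exp(-2\lambda\tau_k+C\tau_k^2)$. Iteration and lower semicontinuity give \eqref{eq.decay}.

Estimate \eqref{eq.l1} follows from a Csisz\'ar-Kullback inequality (cf.\ \cite{CJMTU}), whose proof we recall. The function $\phi'(b)+\frac\Lambda2|x|^2$ is constant on $\{b>0\}$ and not smaller elsewhere, and $\phi''(z)=\Theta mz^{m-2}$ is decreasing. So for $u\in\pp$,
\[
 \hat\rel(u)\geq\int\big(\phi(u)-\phi(b)-\phi'(b)(u-b)\big)
 \geq\frac{\Theta m}2\int_{\{u<b\}}b^{m-2}(b-u)^2
 \geq\frac{\Theta m}{8\int b^{2-m}}\,\|u-b\|_1^2 .
\]
The last step uses $\|u-b\|_1=2\int_{\{u<b\}}(b-u)$ and the Cauchy-Schwarz inequality.
\end{proof}

\end{document}
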